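\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\supp}{supp}

\title{Oriented chromatic number and treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The oriented chromatic number of an oriented graph is the least order of an oriented graph to which it has a homomorphism. Sopena (1997) proved that its maximum over oriented graphs of treewidth $k$ lies between $2^{k+1}-1$ and $(k+1)2^k$, which left open whether the linear factor in the upper bound is necessary. We show that it is not: every oriented graph of treewidth $k$ has oriented chromatic number $O(2^k\sqrt{k}\log k)$. The same bound holds for homomorphisms of $2$-edge-coloured graphs. The proof assigns vectors over $\F_2$ to the vertices of a $k$-tree and controls the linear relations among the vectors of each clique.
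\end{abstract}

\section{Introduction}

An \emph{oriented graph} is a digraph with no loops and no pair of opposite arcs. A \emph{homomorphism} between oriented graphs is a map of the vertices that sends arcs to arcs. The \emph{oriented chromatic number} $\chi_o(\overrightarrow{G})$ is the least order of an oriented graph, called the \emph{target}, to which $\overrightarrow{G}$ has a homomorphism. For graphs whose edges are coloured with two colours, homomorphisms are required to preserve edges and their colours. We refer to \citet{Sop16} for a survey.

\citet{RS94} proved that $\chi_o(\overrightarrow{G})\le a2^{a-1}$ if the underlying graph has acyclic chromatic number at most $a$. Analogues for edge-coloured and mixed graphs are due to \citet{AM98} and \citet{NR00}. As a function of $a$, the bound is exact for $a\ge 3$ \citep{Och05,FFHM08}.

Graphs of treewidth $k$ have acyclic chromatic number at most $k+1$. Let $\chi_o(k)$ be the largest oriented chromatic number of an oriented graph of treewidth at most $k$.

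\begin{theorem}[\citealp{Sop97}]\label{thm:sopena}
For every positive integer $k$, $2^{k+1}-1\le \chi_o(k)\le (k+1)2^k$. Moreover, $\chi_o(2)=7$ and $\chi_o(3)=16$.
\end{theorem}

The two bounds differ by a factor of order $k$. To our knowledge, the order of magnitude of neither has been improved since 1997, and the following problem has remained open.

\begin{problem}\label{prob}
Is $\chi_o(k)=\Theta(k2^k)$? In other words, is the acyclic colouring bound tight up to a constant factor for graphs of treewidth $k$?
\end{problem}

Another standard source of upper bounds is a random target with an extension property; see \citet{KSZ97} and, for recent work, \citet{CS23} and \citet{Clow26}. In its usual form this approach also stops at $k2^k$. Indeed, a tournament in which every $k$ vertices have a common in-neighbour has at least $(k+2)2^{k-1}-1$ vertices \citep{SS65}.

We answer Problem~\ref{prob} in the negative.

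\begin{theorem}\label{thm:main}
There is an absolute constant $c_0$ such that the following hold for every $k\ge 2$.
\begin{enumerate}
\item Some oriented graph of order at most $c_02^k\sqrt{k}\log k$ admits a homomorphism from every oriented graph of treewidth at most $k$. In particular, $\chi_o(k)=O(2^k\sqrt{k}\log k)$.
\item Some $2$-edge-coloured graph of order at most $c_02^k\sqrt{k}\log k$ admits a homomorphism from every $2$-edge-coloured graph of treewidth at most $k$.
\end{enumerate}
\end{theorem}

We do not improve the lower bound, so the exact order of $\chi_o(k)$ remains undetermined. The constant $c_0$ is large, and we have not tried to optimize it.

Our starting point is the work on inversion diameter. \citet{HHR26} showed that, for a graph of treewidth $k$ with edges labelled by $\F_2$, one can assign vectors of $\F_2^{2k}$ to the vertices so that each label is the scalar product of the vectors at its ends. \citet{WWYL26} proved that the dimension cannot be lowered.

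\begin{theorem}[\citealp{WWYL26}]\label{thm:wwyl}
For every positive integer $k$, some graph of treewidth $k$ has an edge labelling that cannot be realized by scalar products in $\F_2^{2k-1}$.
\end{theorem}

Their proof works in the $k$-tree in which every $k$-clique is extended with every possible labelling. Extending a clique amounts to solving a linear system, so the vectors of each clique must be linearly independent. They then follow a subspace attached to the clique as its vertices are exchanged, and force this subspace to grow.

We take over this setting and this point of view, and use them for an upper bound. By Theorem~\ref{thm:wwyl}, a space with its scalar product is a valid target only if it has $4^k$ vertices. In our target, each vertex has a \emph{tag}, each tag has a vector, and a random function of the two tags is added to a bilinear form. Linear independence would require at least $k$ tags and dimension at least $k$, which gives $k2^k$ vertices again. We therefore work in dimension $k-\Theta(\log k)$, where the vectors of a clique are necessarily dependent, and the subspace that we follow is their space of linear relations. A relation no longer prevents an extension. It only restricts the tags that can be used, and we show that a usable tag always remains. Theorem~\ref{thm:wwyl} itself is not used in the proof.

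One further idea has precedents elsewhere. In Section~\ref{sec:random}, a bounded amount of information about a random function is shown to matter only on a small exceptional set. This is in the spirit of presampling for random oracles \citep{Unr07} and of density-restoring arguments in communication complexity \citep{GLMWZ16}.

Section~\ref{sec:prelim} defines the target and states the properties that we need from it in Proposition~\ref{prop:target}. Section~\ref{sec:main} deduces Theorem~\ref{thm:main}, and Section~\ref{sec:random} proves the proposition.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$ and vector spaces are over $\F_2$. We write $U\le Z$ if $U$ is a subspace of $Z$, and $U^*$ for the space of linear functions on $U$. A space of dimension at most $s$ has at most $2^{s^2}$ subspaces. We use Hoeffding's inequality in the following form: a sum of $d$ independent uniform signs exceeds $\kappa\sqrt d$ in absolute value with probability at most $2e^{-\kappa^2/2}$.

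A graph has treewidth at most $k$ if and only if, after adding edges, its vertices can be ordered so that the earlier neighbours of each vertex form a clique of size at most $k$.

Fix $\theta\in\F_2$. A \emph{labelling} of a graph assigns a value $\pi(u,v)\in\F_2$ to each ordered pair of adjacent vertices so that $\pi(u,v)+\pi(v,u)=\theta$. For $\theta=1$ a labelling is an orientation, and for $\theta=0$ it is a $2$-edge-colouring. A homomorphism is a map that preserves adjacency and labels. Thus both parts of Theorem~\ref{thm:main} are treated at once.

A target for treewidth $k$ also serves for every smaller treewidth, so we assume throughout that $k$ is sufficiently large. Put
\[
\begin{gathered}
s=\lceil 10\log k\rceil,\qquad m=k+1-s,\qquad J=4s^2,\qquad r=J+2,\\
L=\lceil 20s\sqrt{k}\,\rceil,\qquad K=10^6L,\qquad n=2^sK.
\end{gathered}
\]
Then $n+1\le 2^{2s}$, $r=o(L)$ and $L=o(k)$. For an integer $\nu\ge 0$, let
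\[
J_\nu=J+(k+1)\,0.9^{\nu}\qquad\text{and}\qquad e_\nu=\sqrt{L+J_\nu}.
\]
Since $0.9^7<1/2$, we have $(k+1)0.9^\nu\le 1$ whenever $\nu\ge 7\log k$.

Let $X$ be a set of $n$ \emph{tags}. The target depends on two maps $b\colon X\to\F_2^m$ and $R\colon X\times X\to\F_2$, where $R(x,x)=0$ and $R(x,y)+R(y,x)=\theta$ for $x\ne y$. They will be chosen in Proposition~\ref{prop:target}.

\begin{definition}
The labelled graph $\Omega$ has vertex set $V=X\times\F_2^m$. For $v\in V$, write $v=(x_v,a_v)$ and $b_v=b(x_v)$. Two vertices $v,w$ are adjacent if $x_v\ne x_w$, and their label is
\[
M(v,w)=R(x_v,x_w)+a_v\cdot b_w+a_w\cdot b_v.
\]
\end{definition}

The order of $\Omega$ is $|V|=2^{k+1}K=O(2^k\sqrt k\log k)$. By a \emph{clique} of $\Omega$ we always mean a set of at most $k+1$ vertices with distinct tags. For a clique $C$, let $X(C)$ be its set of tags. A \emph{pattern} on $C$ is a vector $p\in\F_2^C$.

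Consider the following game, whose plays correspond to the branches of the $k$-tree of \citet{WWYL26}. The \emph{current clique} is initially empty. In each round, Builder chooses a subset $C$ of the current clique with $|C|\le k$, and a pattern $p$ on $C$. Painter must answer with a vertex $w$ such that $x_w\notin X(C)$ and $M(v,w)=p_v$ for all $v\in C$. The current clique becomes $C\cup\{w\}$.

\begin{lemma}\label{lem:game}
If Painter has a strategy that answers in every round, then every labelled graph $G$ of treewidth at most $k$ has a homomorphism to $\Omega$.
\end{lemma}

\begin{proof}
Add edges with arbitrary labels, and order $V(G)$ so that the set $N^-(g)$ of earlier neighbours of each vertex $g$ is a clique of size at most $k$. We define $h(g)$ in this order, together with a play that follows the strategy and ends with the clique $h(N^-(g)\cup\{g\})$.

If $N^-(g)=\emptyset$, start a new play. Otherwise, let $g'$ be the last vertex of $N^-(g)$. Then $N^-(g)\subseteq N^-(g')\cup\{g'\}$, and we continue the play of $g'$. In both cases, Builder chooses $C=h(N^-(g))$ and the pattern $p_{h(u)}=\pi(u,g)$, and $h(g)$ is Painter's answer. The map $h$ is a homomorphism.
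\end{proof}

The \emph{rank} of a clique $C$ is the dimension of the span of $\{b_v\mid v\in C\}$. We call $C$ \emph{full} if $|C|\le k$ and $C$ has rank $m$. The \emph{relation space} of $C$ is
\[
Z(C)=\Bigl\{z\subseteq C\Bigm| \sum_{v\in z}b_v=0\Bigr\},
\]
with symmetric difference as addition. If $C'\subseteq C$, then $Z(C')\le Z(C)$. If $C$ is full, then $\dim Z(C)=|C|-m<s$.

For $U\le Z(C)$, let $\supp U$ be the union of the members of $U$, and put
\[
j(U)=k+1-|\supp U|.
\]
For a relation $z$, define $\phi_z\colon X\to\F_2$ by
\[
\phi_z(x)=\sum_{v\in z}\bigl(R(x_v,x)+a_v\cdot b(x)\bigr).
\]
This is linear in $z$. For $U\le Z(C)$ and $c\in U^*$, define the \emph{cell}
\[
S(U,c)=\{x\in X\setminus X(\supp U)\mid \phi_z(x)=c(z)\text{ for all }z\in U\}.
\]
Neither $j(U)$ nor $S(U,c)$ depends on the clique containing $\supp U$. The only cell of the zero subspace is $X$.

A pattern $p$ on $C$ defines $c_p\in Z(C)^*$ by $c_p(z)=\sum_{v\in z}p_v$. The tags in $S(Z(C),c_p)\setminus X(C)$ are called the \emph{options} for $(C,p)$.

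\begin{lemma}\label{lem:option}
If $x$ is an option for $(C,p)$, then there is a vertex $w$ with tag $x$ such that $M(v,w)=p_v$ for all $v\in C$. If $C$ is full, then $w$ is unique.
\end{lemma}

\begin{proof}
We need $a\in\F_2^m$ with $a\cdot b_v=p_v+R(x_v,x)+a_v\cdot b(x)$ for all $v\in C$. This system is solvable if and only if its right-hand sides sum to zero over every $z\in Z(C)$, that is, if and only if $\phi_z(x)=c_p(z)$ for all $z\in Z(C)$. The solution is unique if the rank is $m$.
\end{proof}

For nonzero $u\in\F_2^m$, let $H_u=\{x\in X\mid u\cdot b(x)=1\}$. For $U\le Z(C)$, let
\[
\cH(U)=\{X\}\cup\{H_u\mid u\ne 0\text{ and }u\cdot b_v=0\text{ for all }v\in\supp U\}.
\]
Painter will avoid two kinds of tags. Those of the first kind create a relation with too few new vertices, and those of the second kind divide a cell unevenly.

\begin{definition}\label{def:sparse}
Let $C$ be full. A tag $x\notin X(C)$ is \emph{sparse} for $C$ if there are $U\le Z(C)$ with $j(U)\ge J$, and $I\subseteq C\setminus\supp U$ with $|I|\le j(U)/10$, such that $b(x)+\sum_{v\in I}b_v$ lies in the span of $\{b_v\mid v\in\supp U\}$.
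\end{definition}

\begin{definition}\label{def:unbalanced}
Let $C$ be full, let $T\subseteq X$, let $x$ be an option for $(C,p)$, and let $w$ be the vertex given by Lemma~\ref{lem:option}. A \emph{test} consists of
\[
U\le Z(C),\qquad c\in U^*,\qquad z\in Z(C\cup\{w\})\setminus Z(C),\qquad T'\in\cH(U)\cup\{T\}.
\]
Its \emph{test set} is $A=(T'\cap S(U,c))\setminus X(C\cup\{w\})$. The option $x$ is \emph{$T$-unbalanced} for $(C,p)$ if some test satisfies
\[
\Bigl|\sum_{y\in A}(-1)^{\phi_z(y)}\Bigr|>8\sqrt{(L+j(U))\,|A|}.
\]
\end{definition}

Finally, a clique $C$ is \emph{near} a clique $\Gamma$ if $C$ is full and $|C\setminus\Gamma|\le 3r$.

\begin{proposition}\label{prop:target}
The maps $b$ and $R$ can be chosen so that $|H_u|\ge n/3$ for every $u\ne0$, and so that there are sets $E(\Gamma),F(\Gamma,T)\subseteq X$, defined for all cliques $\Gamma$ and all $T\subseteq X$, with the following properties.
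\begin{enumerate}
\item $|E(\Gamma)|\le 100k^2/L$.
\item If $|T|\le 100k^2/L$, then $|F(\Gamma,T)|\le k/2$. If $|T|\le k$, then $F(\Gamma,T)=\emptyset$.
\item If $C$ is near $\Gamma$, then fewer than $L$ tags outside $E(\Gamma)$ are sparse for $C$.
\item If $C$ is near $\Gamma$ and $p$ is a pattern on $C$, then fewer than $L$ options outside $E(\Gamma)\cup F(\Gamma,T)$ are $T$-unbalanced for $(C,p)$.
\end{enumerate}
\end{proposition}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix $b$, $R$ and the sets $E(\Gamma)$ and $F(\Gamma,T)$ as in Proposition~\ref{prop:target}. We first describe what Painter maintains.

\begin{definition}\label{def:good}
A clique $C$ is \emph{good} if $\dim Z(C)\le s$ and, for every $U\le Z(C)$ of dimension $\nu$, every $c\in U^*$ and every $H\in\cH(U)$,
\begin{align}
j(U)&\le J_\nu,\label{eq:support}\\
\sqrt{|H\cap S(U,c)|}&\ge\sqrt{2^{-\nu}n/3}-30e_\nu.\label{eq:lower}
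\end{align}
For $T\subseteq X$ and $O\subseteq C$, we say that $C$ \emph{splits $T$ over $O$} if, for all such $U$ and $c$,
\begin{equation}\label{eq:upper}
\sqrt{|T\cap S(U,c)|}\le\sqrt{2^{\dim(U\cap Z(O))-\nu}\,|T|}+30e_\nu.
\end{equation}
\end{definition}

The empty clique is good, and every clique $C$ splits every set over $C$. Every subset $C'$ of a good clique $C$ is good. If $C$ splits $T$ over $O$, then $C'$ splits $T$ over $O\cap C'$. Thus Builder's deletions preserve these properties. The next lemma deals with Painter's additions.

\begin{lemma}\label{lem:step}
Let $C$ be a good clique with $|C|\le k$ that splits $T$ over $O$. Let $x$ be an option for $(C,p)$, and let $w$ be a vertex given by Lemma~\ref{lem:option}. Suppose that either
\begin{enumerate}
\item $b(x)$ is not in the span of $\{b_v\mid v\in C\}$, or
\item $C$ is full, and $x$ is neither sparse for $C$ nor $T$-unbalanced for $(C,p)$.
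\end{enumerate}
Then $C'=C\cup\{w\}$ is good and splits $T$ over $O$.
\end{lemma}

\begin{proof}
In the first case $Z(C')=Z(C)$, and there is nothing to prove.

In the second case, $\dim Z(C')=|C|+1-m\le s$. We only need to consider subspaces $U'\le Z(C')$ that are not contained in $Z(C)$. Fix such a subspace and $c'\in (U')^*$. Let $U=U'\cap Z(C)$, $\nu=\dim U$ and $c=c'|_U$, and choose $z\in U'\setminus U$. Then $\dim U'=\nu+1$ and $w\in z$.

We begin with \eqref{eq:support}. If $j(U)<J$, then $j(U')\le j(U)<J_{\nu+1}$. Otherwise, let $I=z\setminus(\supp U\cup\{w\})$. Since $z$ is a relation and $x$ is not sparse, we have $|I|>j(U)/10$. Hence $j(U')\le 0.9j(U)\le 0.9J_\nu\le J_{\nu+1}$.

\begin{claim}\label{cl:half}
Let $T'\in\cH(U)\cup\{T\}$, $B=T'\cap S(U,c)$ and $B'=T'\cap S(U',c')$. Then
\[
\Bigl|\sqrt{|B'|}-\sqrt{|B|/2}\Bigr|\le 7e_\nu.
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:half}]
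Since $B'\subseteq B$, we may assume that $B\ne\emptyset$. Let $A=B\setminus X(C')$ be the test set. Then $B'\cap A=\{y\in A\mid\phi_z(y)=c'(z)\}$. As $x$ is not $T$-unbalanced and $j(U)\le J_\nu$,
\[
\bigl||B'\cap A|-|A|/2\bigr|\le 4e_\nu\sqrt{|B|}.
\]
The set $B\setminus A$ is contained in $X(C')\setminus X(\supp U)$. Its size is therefore at most $\min\{j(U),|B|\}\le e_\nu\sqrt{|B|}$. It follows that $\bigl||B'|-|B|/2\bigr|\le 4.5e_\nu\sqrt{|B|}$. Divide by $\sqrt{|B'|}+\sqrt{|B|/2}$ and use $4.5\sqrt2<7$.
\end{proof}

Since $e_{\nu+1}^2\ge 0.9e_\nu^2$, we have
\[
\frac{30e_\nu}{\sqrt2}+7e_\nu\le\frac{30/\sqrt2+7}{\sqrt{0.9}}\,e_{\nu+1}\le 30e_{\nu+1}.
\]
Moreover, $\cH(U')\subseteq\cH(U)$ and $U'\cap Z(O)=U\cap Z(O)$. Hence \eqref{eq:lower} and \eqref{eq:upper} for $(U',c')$ follow from Claim~\ref{cl:half} and the same inequalities for $(U,c)$.
\end{proof}

A good clique has many options, and a small set that has been split for long enough contains few of them.

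\begin{lemma}\label{lem:count}
Let $C$ be a good clique, let $p$ be a pattern on $C$, and put $\nu=\dim Z(C)$ and $\mu=2^{-\nu}n$. Then $\mu\ge K$, and the following hold.
\begin{enumerate}
\item Every $H\in\cH(Z(C))$ contains at least $\mu/4$ options for $(C,p)$.
\item If $C$ splits $T$ over $O$, where $|T|\le k^2$ and $|O|\le k+1-r$, then $T$ contains at most $\mu/400$ options for $(C,p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\mu=2^{s-\nu}K\ge K$. Also $(k+1)0.9^\nu\le (k+1)0.9^s2^{s-\nu}\le2^{s-\nu}$, so
\[
L+J_\nu\le 2L\cdot 2^{s-\nu}=2\cdot10^{-6}\mu\qquad\text{and}\qquad 30e_\nu\le0.043\sqrt\mu.
\]
Let $S=S(Z(C),c_p)$. By \eqref{eq:lower}, $|H\cap S|\ge(1/\sqrt3-0.043)^2\mu\ge0.28\mu$. At most $j(Z(C))\le J_\nu\le 2\cdot10^{-6}\mu$ tags of $S$ belong to $X(C)$. This proves the first statement.

For the second, note that $\dim Z(O)<7\log k$. Otherwise, \eqref{eq:support} would give
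\[
|O|\ge|\supp Z(O)|\ge k+1-(J+1)>k+1-r.
\]
Therefore $2^{\dim Z(O)-\nu}|T|\le k^92^{-\nu}\le2^{s-\nu}\le10^{-6}\mu$. Now \eqref{eq:upper} with $U=Z(C)$ yields $\sqrt{|T\cap S|}\le0.05\sqrt\mu$.
\end{proof}

Proposition~\ref{prop:target} is useful only near a reference clique $\Gamma$, and only if $E(\Gamma)$ has already been split. Painter therefore renews the reference clique regularly and prepares each one in advance. He first splits the smaller sets $F(\cdot,E(\Gamma))$, and this enables him to split $E(\Gamma)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:game}, it suffices to give a strategy for Painter.

Divide a play into \emph{phases} $0,1,2,\ldots$. Phase $t$ ends as soon as the current clique contains $r$ vertices that were placed during phase $t$. Let $\Gamma_t$ be the current clique at the start of phase $t$. At any later moment, let $O_t$ be the set of vertices of $\Gamma_t$ that have not yet been deleted. For $t\le0$, put $\Gamma_t=O_t=\emptyset$.

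The current clique never contains more than $r$ vertices placed in a single phase. Also, $|O_i|\le k+1-r$ once phase $i$ has ended. Hence, throughout phase $t$, every subset $C$ of the current clique satisfies
\begin{equation}\label{eq:phase}
|C\setminus\Gamma_{t-2}|\le3r,\qquad\text{and}\qquad |O_i|\le k+1-r\ \text{ for all } i\le t-1.
\end{equation}
Define
\[
E_i=E(\Gamma_i)\qquad\text{and}\qquad F_i=F(\Gamma_i,E_i)\cup F(\Gamma_{i-1},E_i).
\]
These sets are known at the start of phase $i$. By Proposition~\ref{prop:target}, $|E_i|\le k^2$ and $|F_i|\le k$.

During phase $t$, Painter ensures that the current clique is good and splits $T$ over $O$ for each of the five pairs
\begin{equation}\label{eq:pairs}
(T,O)=(E_{t-2},O_{t-1}),\quad(F_{t-2},O_{t-2}),\quad(F_{t-1},O_{t-1}),\quad(E_{t-1},O_t),\quad(F_t,O_t).
\end{equation}
This holds at the start of the play, and it is preserved by deletions. When phase $t+1$ begins, the only new pairs are $(E_t,O_{t+1})$ and $(F_{t+1},O_{t+1})$. At that moment $O_{t+1}$ is the whole current clique, so the condition holds for them as well.

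It remains to answer a move $(C,p)$ of Builder in phase $t$. Let $\mu\ge K$ be as in Lemma~\ref{lem:count}.

Suppose first that $C$ has rank less than $m$. Choose $u\ne0$ with $u\cdot b_v=0$ for all $v\in C$. Then $H_u\in\cH(Z(C))$, so $H_u$ contains an option $x$ by Lemma~\ref{lem:count}. Painter plays a vertex with tag $x$ given by Lemma~\ref{lem:option}. The first case of Lemma~\ref{lem:step} applies to all five pairs.

Now suppose that $C$ is full. By \eqref{eq:phase}, $C$ is near $\Gamma_{t-2}$. Let
\[
Q=E_{t-2}\cup F_{t-2}\cup F_{t-1}.
\]
There are at least $\mu/4$ options. By \eqref{eq:phase} and Lemma~\ref{lem:count}, applied to the first three pairs in \eqref{eq:pairs}, at most $3\mu/400$ of them lie in $Q$.

For each of the five sets $T$ in \eqref{eq:pairs}, we have $E(\Gamma_{t-2})\cup F(\Gamma_{t-2},T)\subseteq Q$. Indeed,
\[
F(\Gamma_{t-2},E_{t-2})\subseteq F_{t-2},\qquad F(\Gamma_{t-2},E_{t-1})\subseteq F_{t-1},
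\]
and $F(\Gamma_{t-2},F_i)=\emptyset$ because $|F_i|\le k$. By Proposition~\ref{prop:target}, fewer than $6L$ options outside $Q$ are sparse or are $T$-unbalanced for one of the five sets. Since
\[
\frac{\mu}{4}>\frac{3\mu}{400}+6L,
\]
some option $x$ has none of these defects. Painter plays the vertex with tag $x$ given by Lemma~\ref{lem:option}, and the second case of Lemma~\ref{lem:step} applies to all five pairs.

Thus Painter can always answer. As $\Omega$ has $2^{k+1}K=O(2^k\sqrt k\log k)$ vertices, the theorem follows.
\end{proof}

\section{Proof of Proposition~\ref{prop:target}}\label{sec:random}

We choose $b$ first and $R$ afterwards, both at random.

\begin{lemma}\label{lem:b}
There is a map $b$ such that $|H_u|\ge n/3$ for every $u\ne0$, and such that the following holds. For every clique $\Gamma$ there is a set $E'(\Gamma)\supseteq X(\Gamma)$ of at most $2k+1$ tags, such that every clique near $\Gamma$ has fewer than $L$ sparse tags outside $E'(\Gamma)$.
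\end{lemma}

\begin{proof}
Choose the vectors $b(x)$ independently and uniformly. Since $n\ge k^{10}$, Hoeffding's inequality and a union bound over $u$ give the first property with probability $1-o(1)$.

Whether $C$ is full, and whether $x$ is sparse for $C$, depend only on the restriction of $b$ to $X(C)\cup\{x\}$. Fix $b$ on $X(C)$ so that $C$ is full, and let $x\notin X(C)$. Consider $U\le Z(C)$ with $j=j(U)\ge J$. The set $C\setminus\supp U$ has at most $j$ elements, so the entropy bound for binomial sums leaves at most $2^{0.47j}$ choices for $I$ in Definition~\ref{def:sparse}. The span in that definition has at most $2^{k+1-j}=2^{m+s-j}$ elements. Summing over $U$, we see that $x$ is sparse with probability at most
\[
2^{s^2}\cdot2^{s-J/2}=2^{s-s^2}\le n^{-8}.
\]

Let $t=\lceil k/L\rceil$. We show that, with probability $1-o(1)$, there is no clique $\Gamma$ with cliques $C_1,\ldots,C_t$ near it and pairwise disjoint $L$-sets $D_1,\ldots,D_t\subseteq X\setminus X(\Gamma)$ such that every tag of $D_i$ is sparse for $C_i$.

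Only the sets of tags matter here. Since $|C_i|\ge m$, the set $X(C_i)$ arises from $X(\Gamma)$ by removing at most $s+3r$ tags and adding at most $3r$. So the sets $X(\Gamma)$, $X(C_i)$ and $D_i$ can be chosen in at most
\[
(n+1)^{k+1+t(s+6r+L)}\le n^{3tL}
\]
ways. Fix a choice and let $Y=\bigcup_iX(C_i)$. At least $tL-3rt\ge tL/2$ tags of $\bigcup_iD_i$ lie outside $Y$. Given the restriction of $b$ to $Y$, their vectors are independent. They are therefore all sparse with probability at most $n^{-4tL}$, and the union bound gives the assertion.

Fix $b$ with both properties. For each $\Gamma$, take a maximal family of disjoint $L$-subsets of $X\setminus X(\Gamma)$, each consisting of sparse tags for some clique near $\Gamma$. It has fewer than $t$ members. Let $E'(\Gamma)$ be the union of $X(\Gamma)$ and these members.
\end{proof}

From now on $b$ is fixed. Choose $R$ by picking one independent uniform bit for each unordered pair of distinct tags.

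\begin{definition}
A \emph{system} of length $t$ for a clique $\Gamma$ is a sequence $(C_i,p_i,T_i,D_i)_{1\le i\le t}$, where $C_i$ is near $\Gamma$, $p_i$ is a pattern on $C_i$, $T_i\subseteq X$, and the $D_i$ are pairwise disjoint $L$-subsets of $X\setminus X(\Gamma)$. Its \emph{weight} $\omega$ is the sum of $|T|+1$ over the distinct sets $T$ among $T_1,\ldots,T_t$. The system is \emph{bad} if, for every $i$, every tag of $D_i$ is a $T_i$-unbalanced option for $(C_i,p_i)$.
\end{definition}

The set of systems does not depend on $R$, although the set of bad systems does.

\begin{lemma}\label{lem:one}
A fixed system of length $t\ge1$ is bad with probability at most $4^{tL}2^{-tL^2/8}$.
\end{lemma}

\begin{proof}
Let $Y=\bigcup_iX(C_i)$ and $D=\bigcup_iD_i\setminus Y$. Then $tL/2\le tL-3rt\le|D|\le tL$. For $x\in D$, let $i(x)$ be the index with $x\in D_{i(x)}$. Options and tests for $x$ will refer to $C_{i(x)}$, $p_{i(x)}$ and $T_{i(x)}$.

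For $W\subseteq X$, say that $x\in D$ \emph{fails on $W$} if $x$ is an option and some test satisfies
\[
\Bigl|\sum_{y\in A\cap W}(-1)^{\phi_z(y)}\Bigr|>2\sqrt{(L+j(U))\,|A\cap W|}.
\]

\begin{claim}\label{cl:indep}
Let $P\subseteq D$ and $W\subseteq X\setminus P$ be fixed. The probability that every $x\in P$ fails on $W$ is at most $2^{-2L|P|}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:indep}]
Call the bit $R(x,y)$ \emph{hidden} if $x\in P$ and $y\in W\setminus X(C_{i(x)})$. As $P\cap W=\emptyset$, these bits belong to distinct unordered pairs. Condition on the bits of all other pairs.

Fix $x\in P$ and write $C=C_{i(x)}$. Since $P\cap Y=\emptyset$, no pair $\{x_v,y\}$ with $v\in C$ and $y\in W\cup\{x\}$ is hidden. So the conditioning determines whether $x$ is an option and, if it is, the vertex $w$. For each test, it also determines the set $A\cap W$ and the values $\phi_z(y)+R(x,y)$ for $y\in A\cap W$. The bits $R(x,y)$ with $y\in A\cap W$ are hidden, because $A$ avoids $X(C)$. By Hoeffding's inequality, a given test witnesses failure with conditional probability at most $2e^{-2(L+j(U))}$.

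There are at most $2^{s^2}$ choices for $U$, and at most $2^s$ choices for each of $c$ and $z$. The rank of $\supp U$ is at least $|\supp U|-s=m-j(U)$, so $|\cH(U)|\le2^{j(U)}$. Hence there are at most $2^{j(U)+1}$ choices for $T'$. Altogether, $x$ fails on $W$ with conditional probability at most
\[
2^{s^2+2s+2}e^{-2L}\le2^{-2L}.
\]
Different tags of $P$ use disjoint sets of hidden bits, so these events are conditionally independent.
\end{proof}

Suppose that the system is bad. For each $x\in D$, fix a test as in Definition~\ref{def:unbalanced}, with test set $A_x$, and put $\tau_x=\sqrt{(L+j(U))|A_x|}$. The sum over $A_x$ exceeds $8\tau_x$ in absolute value. So the sum over $A_x\setminus D$ or the sum over $A_x\cap D$ exceeds $4\tau_x$ in absolute value.

If the first alternative holds for at least half of the tags of $D$, let $P$ be the set of these tags, and let $W=X\setminus D$.

Otherwise, the second alternative holds for at least half of them. Colour $D$ with two colours uniformly at random, and let $x$ be one of these tags. Since $x\notin A_x$, changing the colours of all tags other than $x$ exchanges the parts of $A_x\cap D$ that lie in the class of $x$ and in the opposite class. Hence, with probability at least $1/2$, the sum over the part in the opposite class exceeds $2\tau_x$ in absolute value. For some colouring this happens for at least $|D|/4$ tags, and at least $|D|/8$ of them have the same colour. Let $P$ be the set of these tags, and let $W$ be the other colour class.

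In both cases $|P|\ge tL/16$, the sets $P$ and $W$ are disjoint, and every tag of $P$ fails on $W$. There are at most $2^{|D|}+3^{|D|}\le4^{tL}$ possible pairs $(P,W)$. The lemma now follows from Claim~\ref{cl:indep}.
\end{proof}

\begin{lemma}\label{lem:all}
The map $R$ can be chosen so that, for every clique $\Gamma$, every bad system of length $t$ and weight $\omega$ satisfies
\begin{equation}\label{eq:budget}
\frac{tL^2}{16}<3k^2+2s\omega.
\end{equation}
\end{lemma}

\begin{proof}
Fix $t\ge1$ and $\omega$, and note that $t\le n$ and $\omega\le n(n+1)$. We count the systems with these parameters, using $|V|+1\le2^{3k/2}$ and $n+1\le2^{2s}$.

There are at most $(|V|+1)^{k+1}\le2^{2k^2}$ choices for $\Gamma$. The distinct sets among the $T_i$ can be listed as a word of length $\omega$ over $X$ and a separator, which gives at most $2^{2s\omega}$ choices. For each $i$, there are at most
\[
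2^{k+1}(|V|+1)^{3r}\cdot2^k\le2^{5rk}
\]
choices for $(C_i,p_i)$, at most $t\le2^{2s}$ choices for $T_i$ from the list, and at most $2^{2sL}$ choices for $D_i$.

Since $5rk=20s^2k+10k$ and $L^2/16\ge25s^2k$, we have
\begin{equation}\label{eq:sqrt}
5rk+2s(L+1)+2L\le\frac{L^2}{16}.
\end{equation}
By Lemma~\ref{lem:one}, a bad system with these parameters exists with probability at most
\[
2^{2k^2+2s\omega-tL^2/16}.
\]
If \eqref{eq:budget} fails, this is at most $2^{-k^2}$. The number of pairs $(t,\omega)$ is polynomial in $k$, so a suitable $R$ exists.
\end{proof}

We can now define the exceptional sets.

\begin{proof}[Proof of Proposition~\ref{prop:target}]
Take $b$ from Lemma~\ref{lem:b} and $R$ from Lemma~\ref{lem:all}, and fix a clique $\Gamma$. Among the bad systems for $\Gamma$, including the empty one, choose one that maximizes
\[
\frac{tL^2}{32}-2s\omega.
\]
The maximum is nonnegative, so $2s\omega\le tL^2/32$. Together with \eqref{eq:budget}, this gives $tL<96k^2/L$. Let $E''(\Gamma)$ be the union of the sets $D_i$ of this system, and put $E(\Gamma)=E'(\Gamma)\cup E''(\Gamma)$. Then
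\[
|E(\Gamma)|\le2k+1+96k^2/L\le100k^2/L.
\]
This proves property~1, and property~3 follows from Lemma~\ref{lem:b}.

Let $T\subseteq X$. Take a maximal family of disjoint $L$-subsets of $X\setminus E(\Gamma)$, each consisting of $T$-unbalanced options for some pair $(C,p)$ with $C$ near $\Gamma$. Let $t'$ be the number of its members and $F(\Gamma,T)$ their union. Property~4 holds because the family is maximal.

Appending these $t'$ sets, with their cliques and patterns, to the chosen system gives another bad system. Its length is larger by $t'$, and its weight is larger by at most $|T|+1$. By the choice of the system,
\[
\frac{t'L^2}{32}\le2s(|T|+1).
\]
Recall that $L^2\ge400s^2k$. If $|T|\le k$, then $t'\le64s(k+1)/L^2<1$, so $F(\Gamma,T)=\emptyset$. If $|T|\le100k^2/L$, then
\[
|F(\Gamma,T)|=t'L\le\frac{64s\cdot101k^2}{L^2}\le\frac{17k}{s}\le\frac k2.
\]
This proves property~2.
\end{proof}

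The factor $\sqrt k$ in Theorem~\ref{thm:main} comes from \eqref{eq:sqrt}. Builder chooses $k$ bits in each round, while making $L$ options unbalanced costs about $L^2$ bits. We do not know whether $\chi_o(k)/2^k$ is unbounded.

\end{document}
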